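# Mesochronic partitions of incompressible 3D flows and topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mesochronic classification labels each initial condition of an incompressible flow by the eigenvalue configuration of the flow map Jacobian over a finite time. Its meaning for long times has so far rested on a conjecture. For smooth steady or time-periodic flows on the three-torus we show that (a) the area of the interface between the classes, counted at the initial and final times, grows at least at the rate of the topological entropy, (b) for almost every choice of thresholds in the sign test it grows at exactly that rate, and (c) almost every trajectory with a simple top Lyapunov exponent keeps changing its class, with positive frequency. Statement (c) disproves, in continuous time, the conjecture that eigenvalue growth rates converge to Lyapunov exponents.

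## 1. Introduction

Finite-time diagnostics of transport divide a fluid domain into regions in which material deforms in different ways. The mesochronic diagnostic does so using the gradient of the velocity averaged along trajectories. It was introduced for planar flows by Mezić, Loire, Fonoberov and Hogan [14]. Budišić, Siegmund, Son and Mezić [6] extended it to three dimensions, proving that the signs of two indicators, $\Sigma$ and $\Delta$, detect the number of contracting directions and the presence of rotation.

That theorem concerns one point and one duration $T$. It does not describe the partition formed by the classes. For large $T$, the authors of [6] proposed that the class reflects the signs of the Lyapunov exponents, conditionally on a conjecture of Goldhirsch, Sulem and Orszag [8]. Hadjighasem et al. [9] later observed that the partition depends on the observer, and that it is hard to give it a mathematical meaning when trajectories do not return.

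We extend the classification from single points to the whole partition, and determine its long-time behavior unconditionally. The main result, Theorem 3.1, is the formula
$$
h_{\rm top}=\limsup_{n\to\infty}\frac1n\log\bigl(1+\text{area of the mesochronic interface at time }n\bigr),
$$
valid for almost every choice of thresholds. The area is at least this large for every choice, including the one in [6]. Theorem 4.2 then shows that the conditional picture of [6] fails: the class of a typical chaotic trajectory has no limit.

Both results come from one observation. The mesochronic velocity is bounded by the maximal speed of the fluid, while its divergence, which is essentially the trace of the flow map Jacobian, is exponentially large in a chaotic flow. A bounded field can have a large divergence of one sign only on a thin set.

Our arguments connect with several lines of earlier work.

- Przytycki [18], Newhouse [16], Yomdin [21] and Kozlovski [12] related entropy to volume growth and to integrals of norms of the derivative; see also Zang [22]. Those quantities are governed by singular values, whereas the classes are defined by eigenvalues. Our lower bound adapts the orbit counting of [16, 18], and our upper bound uses the reparametrization method of [21].
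- Averaging over a perturbation before applying Yomdin's theory is also the strategy of Çineli, Ginzburg and Gürel [7] for barcode entropy.
- For linear cocycles, the growth rate of the spectral radius has the top Lyapunov exponent as its upper limit (Avila–Bochi [3], Morris [15]). The limit exists for broad classes of random products [2, 13], and fails in special examples [2, 3]. We show that in continuous time it fails for every flow under consideration that has a simple top exponent on a set of positive volume.
- Integrating a closed form along unstable leaves, as we do in Lemma 4.3, goes back to Ruelle and Sullivan [19]; see also Saghin and Xia [20].

Section 2 recalls the classification and defines the interface. Section 3 proves the entropy formula. Section 4 treats finite times, single trajectories and planar flows. Examples and a discussion follow in Sections 5 and 6, and two technical estimates are proved in the appendices.

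## 2. Preliminaries

Let $f(\tau,x)$ be a $C^\infty$ divergence-free velocity field on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, and put $\|f\|=\sup|f|$. Unless stated otherwise, $f$ is $1$-periodic in $\tau$; this includes steady fields. Let $\psi_T$ be the flow map from time $0$ to time $T$, lifted to $\mathbb R^3$. Then
$$
\psi_T(x)=x+T\tilde f_T(x),\qquad |\tilde f_T|\le\|f\|, \tag{1}
$$
where the *mesochronic velocity* $\tilde f_T$ is the average of $f$ along the trajectory. It is periodic in $x$. We write $g=\psi_1$, so that $\psi_n=g^n$, and $h=h_{\rm top}(g)$. The spectral radius is denoted by $\rho$.

### 2.1. Classes and their interface

The characteristic polynomial of $\nabla\psi_T(x)$ is $z^3-tz^2+mz-1$, where
$$
t=t_T(x)=\operatorname{tr}\nabla\psi_T,\qquad m=m_T(x)=\operatorname{tr}\wedge^2\nabla\psi_T=\operatorname{tr}(\nabla\psi_T)^{-1}.
$$
Set
$$
p_1=t-m,\qquad p_2=t+m+2,\qquad p_3=4(t^3+m^3)-t^2m^2-18tm+27 .
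$$
The indicators of [6] are $\Sigma=p_1/p_2$ and $\Delta=p_3$, and the classification proved there is as follows.

- The point is *mesohyperbolic*, meaning that no eigenvalue has modulus one, exactly when $p_1p_2\ne0$.
- It then has two contracting directions (class $[--+]$) if $\Sigma>0$, and one (class $[-++]$) if $\Sigma<0$.
- It is *mesohelical*, with a non-real pair of eigenvalues, if $\Delta>0$. It is *mesosellar*, with distinct real eigenvalues, if $\Delta<0$.

We allow the sign test to use thresholds other than zero.

**Definition 2.1 (Mesochronic interface).** Let $c\in Q=[-1,1]^3$. The *label* of $x$ is the triple of signs of $p_i-c_i$, $i=1,2,3$. The *interface* $Z_T(c)$ is the set of points near which the label is not constant. Its initial, final and total areas are
$$
a_T(c)=\mathcal H^2\bigl(Z_T(c)\bigr),\qquad a^*_T(c)=\mathcal H^2\bigl(\psi_T(Z_T(c))\bigr),\qquad \mathcal A_T(c)=a_T(c)+a_T^*(c),
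$$
where $\mathcal H^2$ is two-dimensional Hausdorff measure.

Thus $Z_T(0)$ is the boundary between the classes of [6], and always $Z_T(c)\subset\bigcup_i\{p_i=c_i\}$.

**Remark 2.2 (Inversion).** Passing to $\psi_T^{-1}$ exchanges $t$ and $m$ at corresponding points. Hence $\psi_T(Z_T(c))$ is the interface of $\psi_T^{-1}$ with thresholds $(-c_1,c_2,c_3)$. The displacement of $\psi_T^{-1}$ is also at most $T\|f\|$. Estimates for $a_T^*$ therefore follow by applying those for $a_T$ to the inverse map.

### 2.2. Facts from smooth ergodic theory

Let $G$ be $g$ or $g^{-1}$. Its Lyapunov exponents $\lambda_1\ge\lambda_2\ge\lambda_3$ sum to zero. The Bowen ball $\mathcal B_n(x,\eta)$ consists of the points whose iterates $0,\dots,n$ stay within $\eta$ of those of $x$. We use the following standard results.

**(E1)** *Variational principle and Ruelle's inequality* [11]. The number $h$ is the supremum of the entropies $h_\mu$ of ergodic measures, and $h_\mu\le\sum_i\max(\lambda_i,0)$.

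**(E2)** *Brin–Katok formula* [5]. If $\mu$ is ergodic, then for $\mu$-almost every $x$,
$$\lim_{\eta\to0}\liminf_{n\to\infty} -\tfrac1n\log\mu(\mathcal B_n(x,\eta))=h_\mu.$$

**(E3)** *Tempered Oseledets estimates* [4]. Let $B$ be the cocycle $\nabla G$ or $\wedge^2\nabla G$, with top exponent $\beta$ for an invariant measure. For $\varepsilon>0$ there is a measurable, almost everywhere finite $C(x)\ge1$ with $C(G^{\pm1}x)\le e^\varepsilon C(x)$ and
$$\|B^j(x)\|\le C(x)e^{(\beta+\varepsilon)j},\qquad j\ge0 .$$
Suppose that $\beta$ is simple and that $\beta'$ is the next exponent. Let $\pi$ project onto the top Oseledets line along the other Oseledets spaces, and let $\pi'=I-\pi$. Then we may also require
$$
\|B^j(x)\pi'(x)\|\le C(x)e^{(\beta'+\varepsilon)j},\qquad \|B^{-j}(x)\pi(x)\|\le C(x)e^{-(\beta-\varepsilon)j}.
$$

Write $\pi(x)=e\,w^\top$ with $|e|=1$, so that $w\cdot e=1$ and $|w|\le C(x)$. With $e_n=B^n(x)e/|B^n(x)e|$, splitting $B^n=B^n\pi+B^n\pi'$ gives
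$$
\bigl|\operatorname{tr}B^n(x)-|B^n(x)e|\;w\cdot e_n\bigr|\le 3C(x)e^{(\beta'+\varepsilon)n}. \tag{2}
$$

**(E4)** *Strong unstable curves and their absolute continuity* [4, Chapters 7–8]. Let $R$ be the set of Lyapunov regular points of $g$ with $\lambda_1>\lambda_2$, and let $E(x)$ be the top Oseledets line. Through volume-almost every $x\in R$ passes a compact $C^1$ arc $W(x)$, tangent to $E(x)$, such that the length of $g^{-n}W(x)$ and the oscillation of its unit tangent tend to zero. If $R'$ has full volume in $R$, then for almost every $x\in R$, almost every $y\in W(x)$ with respect to arc length belongs to $R'$ and satisfies $T_yW(x)=E(y)$.

## 3. Growth of the mesochronic interface

A set of positive integers has *bounded gaps* if it is infinite and its consecutive elements differ by a bounded amount.

**Theorem 3.1 (Entropy formula).** *Let $f$ be a $C^\infty$, divergence-free, $1$-periodic velocity field on $\mathbb T^3$, and let $h$ be the topological entropy of its period map.*

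*(a) If $0<\varepsilon<h$, there is a set $S$ with bounded gaps such that*
$$\mathcal A_n(c)\ge e^{(h-\varepsilon)n}\qquad\text{for all } n\in S \text{ and every } c\in Q .$$

*(b) For almost every $c\in Q$,*
$$
h=\limsup_{n\to\infty}\frac1n\log\bigl(1+\mathcal A_n(c)\bigr)=\lim_{n\to\infty}\frac1n\log\Bigl(1+\max_{1\le k\le n}\mathcal A_k(c)\Bigr).
$$

*(c) If $f$ is steady, or independent of $x_3$, then (a) and (b) hold with either $a_n$ or $a_n^*$ in place of $\mathcal A_n$.*

Section 5.1 shows that "almost every" cannot be replaced by "every" in (b). The proof has three parts.

- Lemma 3.2 bounds the interface area from below by an integral of the trace.
- Lemma 3.3 bounds that integral from below by the entropy.
- Lemma 3.4 bounds the area from above, on average over the thresholds.

The lower bound uses two open subsets of $\mathbb T^3$:
$$
U_1=\{p_1>c_1,\ p_2>c_2\},\qquad U_2=\{t>0,\ tm>1,\ p_3<c_3\}.
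$$
For $c=0$, the first is the part of class $[--+]$ with a positive expanding eigenvalue. The second is the set of points with three distinct positive eigenvalues.

**Lemma 3.2 (Flux inequality).** *Let $f$ have arbitrary time dependence. For $T>0$, $c\in Q$ and $j=1,2$, we have $t+2>0$ on $U_j$, and*
$$
\int_{U_j}(t+2)\,dx\le 5+T\|f\|\,a_T(c).
$$

*Proof.* On $U_1$ we have $2t+2=p_1+p_2>-2$, and on $U_2$ we have $t>0$. This gives the first claim.

Next, $\partial U_j\subset Z_T(c)$. For $U_1$ this holds because membership depends only on the label. At a point of $\partial U_2$ we have $t>0$, $tm\ge1$ and $p_3\le c_3\le1$. If $tm=1$, then
$$p_3=4(t^3+t^{-3})+8\ge16,$$
which is impossible. So $tm>1$, and since the point is not in $U_2$, it has $p_3=c_3$. Its label therefore differs from those of nearby points of $U_2$.

We may assume $a_T(c)<\infty$. An open set $U$ with $\mathcal H^2(\partial U)<\infty$ has perimeter at most $\mathcal H^2(\partial U)$ [1, Proposition 3.62]. By (1), $t-3=T\operatorname{div}\tilde f_T$, so the Gauss–Green formula gives
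$$
\Bigl|\int_U(t-3)\,dx\Bigr|\le T\|f\|\,\mathcal H^2(\partial U). \tag{3}
$$
Take $U=U_j$ and use that the torus has volume one. ∎

**Lemma 3.3 (Entropy forces a large trace).** *Let $G$ be $g$ or $g^{-1}$, and let $\mu$ be an ergodic measure for $G$ with $h_\mu>0$ and $\lambda_2\le0$. Put $j=1$ if $\lambda_2<0$ and $j=2$ if $\lambda_2=0$. For every small $\varepsilon>0$ there is a set $S$ with bounded gaps such that, for $n\in S$ and every $c\in Q$, the region $U_j$ of the map $G^n$ satisfies*
$$
\int_{U_j}(t+2)\,dx\ge e^{(h_\mu-40\varepsilon)n}.
$$

*Proof.* By (E1), $\lambda_1\ge h_\mu>0$. Take $40\varepsilon<h_\mu$, and also $6\varepsilon<|\lambda_2|$ if $\lambda_2<0$.

The cocycles $B_1=\nabla G$ and $B_2=\wedge^2\nabla G$ have the positive top exponents $\beta_1=\lambda_1$ and $\beta_2=\lambda_1+\lambda_2=-\lambda_3$. If $\lambda_2=0$, both have exponents $\lambda_1,0,-\lambda_1$. Fix one function $C(x)$ satisfying (E3) for both, and let $K$ be a Lipschitz constant for both. Below, $n$ is always large, independently of $x$ and $c$.

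*Step 1: many orbits with a large positive trace.* Consider pairs $(x,e)$, where $e$ is a unit vector in the top line of $B_1$. If $\lambda_2=0$, consider instead triples $(x,e,e')$, where $e'$ is a unit vector in the top line of $B_2$. The cocycles induce a map $\hat G$ on this finite cover. It preserves the lift $\hat\mu$ of $\mu$ that gives equal weight to the sheets.

Using (E2), choose $C_0,\eta,n_0$ and a set $\Gamma$ with $\hat\mu(\Gamma)>0$ on which

- $C(x)\le C_0$;
- $\mu(\mathcal B_n(x,\eta))\le e^{-(h_\mu-\varepsilon)n}$ for $n\ge n_0$;
- $e$, and $e'$ if present, vary by less than $1/(2C_0)$.

By Khintchine's recurrence theorem [17], the integers $n$ with
$$\hat\mu(\Gamma\cap\hat G^{-n}\Gamma)\ge\tfrac12\hat\mu(\Gamma)^2$$
form a set $S$ with bounded gaps. For $n\in S$, let $X_n$ be a maximal $(n,\eta)$-separated subset of the projection of $\Gamma\cap\hat G^{-n}\Gamma$. The Bowen balls around its points cover that projection, so
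$$
\#X_n\ge\tfrac12\hat\mu(\Gamma)^2e^{(h_\mu-\varepsilon)n}. \tag{4}
$$

For $x\in X_n$ we have $w\cdot e_n\ge1-|w||e_n-e|\ge\frac12$. The backward estimate of (E3) at $G^nx$ gives $|B_1^n(x)e|\ge C_0^{-1}e^{(\lambda_1-\varepsilon)n}$. Since $\beta'\le0$, (2) yields
$$
\operatorname{tr}B_1^n(x)\ge(4C_0)^{-1}e^{(\lambda_1-\varepsilon)n}. \tag{5}
$$
When $\lambda_2=0$, the same bound holds for $B_2$.

*Step 2: the trace stays large on a tube.* Fix $x\in X_n$ and put
$$
x_i=G^ix,\qquad D=e^{3\varepsilon n},\qquad \delta=D^{-3},\qquad V(x)=\{y:|G^iy-x_i|\le\delta,\ 0\le i\le n\}.
$$
Then $nDK\delta\le1$. Since $C(x_i)\le C_0e^{\varepsilon n}$, (E3) gives
$$\|B_k^{l-i}(x_i)\|\le De^{\beta_k(l-i)}\qquad(0\le i\le l\le n,\ k=1,2).$$
For $y\in V(x)$, Lemma A.1 therefore shows that
$$
\|B_k^n(y)-B_k^n(x)\|\le2nKe^{(\beta_k-3\varepsilon)n},\qquad \|B_k^n(y)\|\le3De^{\beta_kn}.
$$
Together with (5), this gives, on all of $V(x)$,
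$$
e^{(\lambda_1-2\varepsilon)n}\le t\le e^{(\lambda_1+4\varepsilon)n},\qquad |m|\le e^{(\lambda_1+\lambda_2+4\varepsilon)n}. \tag{6}
$$

If $\lambda_2<0$, then $m=o(t)$. Hence $p_1,p_2>1$ and $V(x)\subset U_1$.

If $\lambda_2=0$, then also $m\ge e^{(\lambda_1-2\varepsilon)n}$. Since $20\varepsilon<\lambda_1$,
$$
p_3\le8e^{(3\lambda_1+12\varepsilon)n}-e^{(4\lambda_1-8\varepsilon)n}+27<-1,
$$
and $V(x)\subset U_2$.

*Step 3: the volume of a tube.* Put $J^{l,i}=\nabla G^{l-i}(x_i)$ for $0\le i,l\le n$, and let $\pi_i,\pi_i'$ be the projections for $B_1$ at $x_i$. Because $\lambda_2\le0<\lambda_1$, (E3) gives
$$\|J^{l,i}\pi_i'\|\le D\quad(l\ge i),\qquad \|J^{l,i}\pi_i\|\le D\quad(l\le i).$$
The remainders $N_i(v)=G(x_i+v)-x_{i+1}-\nabla G(x_i)v$ satisfy $|N_i(v)|\le K|v|^2$.

Take $b$ in the range of $\pi_0'$ with $|b|\le\delta/(4D)$. On sequences $(v_0,\dots,v_n)$ with $|v_i|\le\delta/2$, define the Lyapunov–Perron map
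$$
\Phi(v)_l=J^{l,0}b+\sum_{i<l}J^{l,i+1}\pi'_{i+1}N_i(v_i)-\sum_{l\le i<n}J^{l,i+1}\pi_{i+1}N_i(v_i).
$$
We have $|\Phi(v)_l|\le D|b|+nDK\delta^2/4\le\delta/2$, so $\Phi$ has a fixed point by Brouwer's theorem. The fixed point satisfies
$$v_{l+1}=\nabla G(x_l)v_l+N_l(v_l),\qquad \pi_0'v_0=b.$$
Thus $x_l+v_l$ is an orbit of $G$.

Now perturb its initial point by a vector $u_0$ with $|u_0|\le\delta e^{-\lambda_1n}/(6D)$, and let $u_l$ be the difference of the two orbits. Then $u_{l+1}=\tilde J_lu_l$, where $\tilde J_l$ is the average of $\nabla G$ over the segment joining them. As long as $|u_l|\le\delta/2$, we have $\|\tilde J_l-\nabla G(x_l)\|\le K\delta$. Induction with Lemma A.1 gives
$$|u_l|\le3De^{\lambda_1l}|u_0|\le\delta/2\qquad\text{for all } l\le n.$$

Consequently, for each such $b$, the tube contains a segment of the line $x+b+\mathbb Re$ of length $\delta e^{-\lambda_1n}/(3D)$. The sine of the angle between $e$ and the range of $\pi_0'$ equals $1/\|\pi_0\|\ge1/C_0$. By Fubini's theorem,
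$$
\operatorname{vol}V(x)\ge C_1^{-1}\delta^3D^{-3}e^{-\lambda_1n}=C_1^{-1}e^{-(\lambda_1+36\varepsilon)n}, \tag{7}
$$
with $C_1$ independent of $n$ and $x$.

*Step 4: summation.* Once $2\delta<\min(\eta,1)$, the tubes project injectively to disjoint subsets of the torus. The integrand is positive on $U_j$. By (4), (6) and (7), the integral is at least a positive constant times $e^{(h_\mu-39\varepsilon)n}$. Removing finitely many elements from $S$ completes the proof. ∎

**Lemma 3.4 (Mean area of level sets).** *Let $G$ be $g$ or $g^{-1}$, and form the functions $p_i$ from $\nabla G^n$. For every $\varepsilon>0$ there is $C$ such that*
$$
\sum_{i=1}^3\int_{-1}^1\mathcal H^2(\{p_i=s\})\,ds\le Ce^{(h+10\varepsilon)n}\qquad(n\ge1).
$$

*Proof.* By the coarea formula, the left side equals $\sum_i\int_{\{|p_i|<1\}}|\nabla p_i|\,dx$. By Fubini's theorem, it suffices to prove
$$
\int_{\{|u|<1\}}|u'|\le Ce^{(h+10\varepsilon)n},\qquad u=p_i\circ\gamma, \tag{8}
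$$
uniformly over unit segments $\gamma:[0,1]\to\mathbb R^3$ parallel to a coordinate axis.

Let $e^L=\sup\|\nabla G\|$. Choose $r\ge2$ with $L/r\le\varepsilon$. Then choose $q$ with $\log C_r\le\varepsilon q$, where $C_r$ is the constant of Lemma B.1. Apply that lemma to $H=G^q$ and $M=e^{qL}$, obtaining a scale $\eta$. As in Appendix B, a curve is *small* if its derivatives of orders $1,\dots,r$ are at most $\eta$, and subintervals are always rescaled affinely to $[0,1]$. Write $n=qN+k$ with $0\le k<q$.

Cut $\gamma$ into $\lceil1/\eta\rceil$ small pieces. Since $h_{\rm top}(H)=qh$, the torus is covered by at most $Ce^{(h+\varepsilon)qN}$ Bowen balls of $H$ of length $N$ and radius $\eta$. For each ball, apply Lemma B.1 successively $N$ times along the orbit of its center. This covers $[0,1]$ by at most
$$
Ce^{(h+\varepsilon)qN}(C_rM^{1/r})^N\le Ce^{(h+3\varepsilon)n}
$$
intervals, on each of which all the curves $\sigma_l=H^l\circ\gamma$, $0\le l\le N$, are small.

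On such an interval,
$$\nabla G^n\circ\gamma=\nabla G^k(\sigma_N)\,\nabla H(\sigma_{N-1})\cdots\nabla H(\sigma_0).$$
Each factor has norm at most $M$, and its derivatives up to order $r$ are bounded independently of $n$. Each $p_i$ is a polynomial of degree at most six in the matrix entries. Leibniz's rule therefore gives $|u^{(r)}|\le C(n+1)^re^{6Ln}$. After cutting the interval into at most $C(n+1)e^{6\varepsilon n}$ equal parts, we have $|u^{(r)}|\le1$ on each rescaled part.

On one part, let $P$ be the Taylor polynomial of $u$ at $0$ of degree less than $r$. Then $|u-P|\le1$ and $|u'-P'|\le1$. A nonconstant $P$ takes each value fewer than $r$ times, so
$$
\int_{\{|u|<1\}}|u'|\le1+\int_{\{|P|<2\}}|P'|\le1+4r.
$$
The left side is unchanged by rescaling. Summing over all parts proves (8). ∎

*Proof of Theorem 3.1.* (a) By (E1), choose an ergodic measure $\mu$ with $h_\mu>h-\varepsilon/2$. If $\lambda_2\le0$, apply Lemma 3.3 to $g$ with $\varepsilon/100$, or any smaller admissible number, in place of $\varepsilon$. Lemma 3.2 then gives $a_n(c)\ge e^{(h-\varepsilon)n}$ for all large $n\in S$ and all $c$.

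If $\lambda_2>0$, then $\mu$ has the same entropy for $g^{-1}$ and a negative middle exponent. The same argument and Remark 2.2 give the bound for $a_n^*(c)$.

(b) By Lemma 3.4 and Remark 2.2, $\mathcal A_n(c)\le b_n(c)$, where $b_n$ is a sum of level-set areas with $\int_Qb_n\le Ce^{(h+10\varepsilon)n}$. Hence
$$\sum_ne^{-(h+11\varepsilon)n}b_n(c)<\infty$$
for almost every $c$. Letting $\varepsilon\to0$ along a sequence gives both upper bounds. The lower bounds are trivial if $h=0$. Otherwise they follow from (a), using the bounded gaps for the second limit.

(c) Let $\mu$ be ergodic with $h_\mu>0$. Put $v=f$ in the steady case, and $v=(0,0,1)$ in the other case. Then $v$ is bounded and $\nabla g\,v=v\circ g$. It is nonzero $\mu$-almost everywhere, because zeros of a steady field are fixed points. By Poincaré recurrence its Lyapunov exponent is zero. Since $\lambda_1>0>\lambda_3$, this forces $\lambda_2=0$. Lemma 3.3 therefore applies to both $g$ and $g^{-1}$, and bounds $a_n$ and $a_n^*$ separately. ∎

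## 4. Limits and boundary cases

### 4.1. Finite times

The flux inequality needs neither periodicity nor a limit. It shows that a strongly stretched mesohyperbolic region must have a large boundary.

**Corollary 4.1.** *For arbitrary time dependence and every $T>0$,*
$$
\int_{[--+]}\rho(\nabla\psi_T)\,dx\le7+2T\|f\|\,a_T(0),\qquad \int_{[-++]}\rho\bigl((\nabla\psi_T)^{-1}\bigr)\,dx\le7+2T\|f\|\,a_T^*(0).
$$

*Proof.* The class $[--+]$ is the union of $\{p_1>0,\,p_2>0\}$, where $t>-1$, and $\{p_1<0,\,p_2<0\}$, where $t<-1$. Both boundaries lie in $Z_T(0)$. Applying (3) to each gives
$$\int_{[--+]}|t+1|\,dx\le4+2T\|f\|a_T(0).$$
Two eigenvalues lie inside the unit circle, so $\rho\le|t+1|+3$. The second inequality follows from Remark 2.2 and preservation of volume. ∎

### 4.2. The asymptotic limit along a trajectory

In the form used in [6], the conjecture of [8] asserts that, for a smooth ergodic system with distinct Lyapunov exponents, the growth rates of the eigenvalues of $\nabla\psi_T$ converge to those exponents as $T\to\infty$.

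**Theorem 4.2 (Classes do not converge).** *For volume-almost every $x$ with $\lambda_1(x)>\lambda_2(x)$,*
$$
\liminf_{T\to\infty}\frac1T\log\rho(\nabla\psi_T(x))\le\frac{\lambda_1+\lambda_2}2<\lambda_1=\limsup_{T\to\infty}\frac1T\log\rho(\nabla\psi_T(x)).
$$
*Moreover, there is $\kappa(x)>0$ such that, for large $T$, the interval $[0,T]$ contains at least $\kappa(x)T$ disjoint subintervals on each of which the class of $x$ changes. Specifically:*

*(a) if $\lambda_2<0$, each contains a time of class $[--+]$ and a non-mesohyperbolic time;*

*(b) if $\lambda_2>\lambda_3$, each contains a mesosellar time and a mesohelical time.*

At least one of (a) and (b) applies, because $\lambda_2=\lambda_3$ forces $\lambda_2<0$.

For the proof, let $\hat g(x,e)=(gx,\nabla g\,e/|\nabla g\,e|)$ act on $\mathbb T^3\times S^2$. Lift the volume on $R$ to the pairs $(x,e)$ with $e\in E(x)$, giving both signs equal weight. This measure is invariant. Call a pair *typical* if its forward and backward empirical measures converge to the same ergodic measure $\nu$, and the pair lies in $\operatorname{supp}\nu$. By Birkhoff's theorem and ergodic decomposition, almost every pair is typical.

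**Lemma 4.3 (Unstable directions reverse).** *For almost every pair $(x,e)$, and every $w\in\mathbb R^3$ with $w\cdot e>0$, the support of $\nu$ contains a point $(y,v)$ with $w\cdot v<0$.*

*Proof.* Orient $W=W(x)$ by $e$, and let $\xi$ be its unit tangent. By (E4), for almost every $y\in W$ the pair $(y,\xi(y))$ is typical and backward asymptotic to $(x,e)$. Its limit measure is therefore $\nu$, and it lies in $\operatorname{supp}\nu$.

Suppose that $w\cdot v\ge0$ throughout this invariant support. Then $F_n(y)=w\cdot\nabla g^n(y)\xi(y)$ is nonnegative almost everywhere on $W$. If $y_0,y_1$ are the endpoints of a lift of $W$, then (1) gives
$$
\int_WF_n=w\cdot(g^ny_1-g^ny_0)\le|w|\bigl(|y_1-y_0|+2n\|f\|\bigr).
$$
Hence $\sum_ne^{-\lambda_1n/2}F_n(y)<\infty$ for almost every $y\in W$.

However, the open set $\{w\cdot v>\frac12w\cdot e\}$ contains $(x,e)$, so it has positive $\nu$-measure. The orbit of $(y,\xi(y))$ visits it infinitely often. Also,
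$$\frac1n\log|\nabla g^n(y)\xi(y)|\to\int\log|\nabla g\,v|\,d\nu=\lambda_1>0 .$$
The terms of the series are therefore unbounded, a contradiction. ∎

*Proof of Theorem 4.2.* Take $w$ as in (2) for $B=\nabla g$. By Lemma 4.3, the open sets
$$O^+=\{w\cdot v>\tfrac12\},\qquad O^-=\{w\cdot v<-b\}$$
have positive $\nu$-measure for some $b>0$. By ergodicity, there is $\ell\ge1$ such that the open set $O^+\cap\hat g^{-\ell}O^-$ has positive measure. The orbit of $(x,e)$ visits it at a set of times $n$ of positive lower density. At those times, (2) gives
$$
t_n(x)=e^{(\lambda_1+o(1))n},\qquad t_{n+\ell}(x)=-e^{(\lambda_1+o(1))n}. \tag{9}
$$
Keeping every $(\ell+1)$-st visit produces linearly many disjoint intervals $[n,n+\ell]$.

Since $|t|/3\le\rho\le\|\nabla\psi_T\|$, the upper limit is $\lambda_1$. By continuity, $t_T(x)=0$ somewhere in each interval. The eigenvalues there solve $z^3+mz-1=0$, so $\rho\le1+|m|^{1/2}$. For all real $T$,
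$$|m_T(x)|\le3\|\wedge^2\nabla\psi_T(x)\|=e^{(\lambda_1+\lambda_2+o(1))T},$$
and $\lambda_1+\lambda_2>0$. This proves the bound on the lower limit.

(a) If $\lambda_2<0$, then $m=o(|t|)$ at both endpoints. Thus $p_1,p_2>0$ at time $n$, and $p_1<0$ at time $n+\ell$. The class starts as $[--+]$, and $p_1$ vanishes in between.

(b) If $\lambda_2>\lambda_3$, the top exponent of $\wedge^2\nabla g$ is simple. Repeat the construction on $\mathbb T^3\times S^2\times S^2$, recording also a unit vector $v'$ in its top line. Almost every triple is typical, and its limit measure projects to $\nu$.

Add to the definition of $O^+$ the condition $w'\cdot v'>\frac12$, where $w'$ is the vector in (2) for $\wedge^2\nabla g$ at $x$. The set $O^+$ still contains the initial triple, so it still has positive measure. Besides (9), we now obtain $m_n(x)=e^{(\lambda_1+\lambda_2+o(1))n}$.

The inequalities $\lambda_1>\lambda_2>\lambda_3$ imply $m=o(t^2)$ and $t=o(m^2)$, so $p_3<0$ at time $n$. The eigenvalues at that time are real and distinct, and they are positive because $t,m>0$. If they stayed real throughout $[n,n+\ell]$, they would stay positive, since their product is one. This contradicts $t_{n+\ell}(x)<0$. Hence $\Delta>0$ at some intermediate time. ∎

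### 4.3. Planar flows

Embed a planar flow by giving it zero third component, and let $\theta$ be the trace of the planar flow map Jacobian. Then
$$p_1=0,\qquad p_2=2(\theta+2),\qquad p_3=-(\theta-2)^3(\theta+2).$$
The interface $Z_T(0)$ is the product of a circle with the boundary between the planar classes of [14].

By Theorem 3.1(c), the length of this boundary has upper growth rate at least $h$. For almost every choice of thresholds, the corresponding rate equals $h$. The exponents are $\lambda,0,-\lambda$, so Theorem 4.2(b) shows that almost every trajectory with $\lambda>0$ becomes mesoelliptic infinitely often.

## 5. Examples

### 5.1. An exceptional threshold

Choose disjoint discs in $\mathbb T^2$ with radii $r_k\to0$ and $\sum_kr_k=\infty$. Let $\chi$ be a smooth cutoff that equals $1$ on $[0,\frac12]$ and vanishes near $1$. In the $k$-th disc, rotate the circle of radius $r$ with angular velocity $e^{-1/r_k}\chi(r/r_k)$. Leave the remaining fluid at rest.

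This defines a steady, divergence-free, $C^\infty$ field, which we embed as in Section 4.3. The norm $\|\nabla\psi_n\|$ grows at most linearly, so $h=0$ by (E1).

Fix $T>0$. For large $k$, we have $\Delta>0$ for $r\le r_k/2$ and $\Delta=0$ near the rim. Every ray from the center therefore meets the interface at some $r\ge r_k/2$. Radial projection shows that this disc contributes area at least $\pi r_k$. Thus $a_T(0)=\infty$ for every $T>0$, and the exceptional set in Theorem 3.1(b) can be nonempty.

### 5.2. The Arnold–Beltrami–Childress flow

After rescaling the periods, Theorem 3.1(c) applies to the steady field
$$f=(A\sin z+C\cos y,\ B\sin x+A\cos z,\ C\sin y+B\cos x)$$
for all parameters. For almost every threshold, the interface drawn at the initial positions grows exponentially if and only if the flow has positive entropy.

If $A=0$, both $f$ and $(0,0,1)$ are invariant vector fields. They are independent except on vertical circles that the flow rotates rigidly. An ergodic measure of positive entropy would therefore have two zero exponents, hence three, contradicting (E1). So $h=0$, and the growth is subexponential for almost every threshold.

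### 5.3. An ergodic flow without limiting eigenvalue exponents

Hu, Pesin and Talitskaya [10] constructed, on every compact manifold of dimension at least three, a $C^\infty$ volume-preserving Bernoulli flow whose exponents are nonzero except along the flow. On $\mathbb T^3$ these exponents are $\lambda,0,-\lambda$ with $\lambda>0$.

This flow is smooth and ergodic, and its exponents are distinct. Nevertheless, by Theorem 4.2, the quantity $T^{-1}\log\rho(\nabla\psi_T)$ has upper limit $\lambda$ and lower limit at most $\lambda/2$ almost everywhere. It is a counterexample to the conjecture as stated in Section 4.2.

## 6. Discussion

The long-time information in the mesochronic classification is carried by the geometry of the partition. Individual chaotic trajectories keep changing class, while the growth rate of the interface recovers the topological entropy.

This gives a partial answer to the objection of [9]. The classes do depend on the frame. However, a smooth, volume-preserving, time-periodic change of coordinates only conjugates the period map. It therefore leaves the growth rate in Theorem 3.1(b) unchanged.

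The results have limits. The entropy formula requires steady or periodic forcing; for general time dependence we have only Lemma 3.2 and Corollary 4.1. Theorem 4.2 concerns the limit over all real $T$. It does not exclude convergence along the integers or outside a thin set of times, and it leaves open the case $\lambda_1=\lambda_2>0$. We also do not know whether Theorem 3.1(b) holds at $c=0$ for real-analytic fields.

## Appendix A. Products of perturbed matrices

**Lemma A.1.** *Let $\beta\ge0$, and suppose that $\|J_{l-1}\cdots J_i\|\le De^{\beta(l-i)}$ for $0\le i\le l\le n$. If $\|J_i'-J_i\|\le\zeta$ for $i<l$, where $l\le n$ and $nD\zeta\le1$, then*
$$
\|J'_{l-1}\cdots J'_0-J_{l-1}\cdots J_0\|\le2n\zeta D^2e^{\beta l},\qquad \|J'_{l-1}\cdots J'_0\|\le3De^{\beta l}.
$$

*Proof.* Expand the product in the differences $J_i'-J_i$. A term with $k$ differences contains $k+1$ unperturbed blocks, possibly empty, so its norm is at most $De^{\beta l}(D\zeta)^k$. The terms with $k\ge1$ contribute at most
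$$De^{\beta l}\bigl((1+D\zeta)^n-1\bigr)\le2n\zeta D^2e^{\beta l}.$$
Adding the unperturbed term gives the second bound. ∎

## Appendix B. Reparametrization of curves

The next lemma is the one-dimensional case of Yomdin's argument [21]. We include a proof to fix the form we use. Given $r\ge2$ and $\eta>0$, call $\sigma:[0,1]\to\mathbb R^3$ *small* if $|\sigma^{(k)}|\le\eta$ for $1\le k\le r$. Subintervals are rescaled affinely to $[0,1]$, which preserves smallness.

**Lemma B.1.** *There is a constant $C_r$, depending only on $r$, with the following property. Let $H$ be a smooth diffeomorphism of $\mathbb T^3$ with $\|\nabla H\|\le M$, where $M\ge1$. For all sufficiently small $\eta$, every small curve $\sigma$ and every $z\in\mathbb T^3$, the set*
$$\{s:\operatorname{dist}(H\sigma(s),z)\le\eta\}$$
*is covered by at most $C_rM^{1/r}$ intervals on which $H\circ\sigma$ is small.*

*Proof.* For small $\eta$, the chain rule gives
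$$|(H\circ\sigma)^{(r)}|\le M\eta+C(H,r)\eta^2\le2M\eta.$$
The curve $H\circ\sigma$ has diameter at most $M\eta$, so at most one lift of $z$ lies within $\eta$ of it. Use this lift, and put $u=H\circ\sigma-z$.

Cut $[0,1]$ into $\lceil(2M)^{1/r}\rceil$ equal parts. On each rescaled part, $|u^{(r)}|\le\eta$. Thus $u=P+u_1$, where $P$ is a polynomial curve of degree less than $r$, and $u_1$ and its first $r$ derivatives are at most $\eta$.

The set $\{|u|\le\eta\}$ lies in $\{|P|^2\le4\eta^2\}$, which is a union of at most $r$ intervals. On each of them, after rescaling, equivalence of norms on polynomials bounds the derivatives of $P$ by $C_r'\eta$. The bounds on $u_1$ persist. Cutting each interval into $\lceil C_r'+1\rceil$ equal parts makes $u$ small. ∎
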